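\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}
\title{A short proof of global well-posedness for 3D incompressible magneto-micropolar fluids without resistivity and spin viscosity in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao [arXiv:2605.21927] recently showed that the 3D incompressible magneto-micropolar system without resistivity and spin viscosity has global, algebraically decaying solutions near a uniform magnetic field transversal to a strip. We give a shorter proof under the same hypotheses. The micro-rotation is eliminated and becomes a positive scalar memory term in the viscosity. The pressure is estimated before the normal derivatives, by the Lions--Ne\v{c}as inequality, and the normal derivatives then follow from one scalar equation in time. The resulting linear estimate gives existence, uniqueness and decay by a single contraction on the whole time axis. No div-curl estimate, boundary integral, nonlinear energy inequality or separate local theory is needed.
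\end{abstract}

\begin{keyword}
Magneto-micropolar fluids; Global well-posedness; Time decay; Memory kernel; Contraction mapping.
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{Background and motivation}
A micropolar fluid in the sense of Eringen \cite{Eringen} carries a micro-rotation $\tilde w$ besides its velocity $\tilde u$ and pressure $\tilde p$. If the fluid is incompressible and conducting, with magnetic field $\tilde B$, and if resistivity and spin viscosity are neglected, then
\begin{equation}\label{euler}
\begin{cases}
\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla(\tilde p+\lambda|\tilde B|^2/2)-(\mu+\chi)\Delta\tilde u
=\lambda\tilde B\cdot\nabla\tilde B+2\chi\nabla\times\tilde w,\\
\tilde B_t+\tilde u\cdot\nabla\tilde B=\tilde B\cdot\nabla\tilde u,\\
\tilde w_t+\tilde u\cdot\nabla\tilde w+4\chi\tilde w=2\chi\nabla\times\tilde u,\\
\dv\tilde u=\dv\tilde B=0,
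\end{cases}
\end{equation}
where $\mu,\chi,\lambda>0$. We work in $\Omega:=\mathbb R^2\times(0,1)$ with $\tilde u|_{\partial\Omega}=0$, near the rest state with a constant field $\bar B$ such that $\bar B_3\neq0$.

For non-resistive MHD in this strip with a vertical field, Tan--Wang \cite{TW} obtained global solutions by the two-tier energy method of Guo--Tice \cite{GT}; see also Wang \cite{Wang}. For \eqref{euler}, Lin--Xiang \cite{LX} treated a 2D strip with a horizontal field and slip conditions. Feng--Hong--Zhu \cite{FHZ} treated the 3D compressible system, estimating the curl and the divergence of the micro-rotation separately. The 3D incompressible problem was solved by Zhao \cite{Zhao}, who also studied the case without magnetic field \cite{Zhao2}.

To our knowledge \cite{Zhao} contains the only earlier proof of the theorem below. It couples three nonlinear energy inequalities and relies on a local theory that is only outlined. Its hardest step estimates the pressure, the curl of the micro-rotation and the normal derivatives simultaneously, and this produces boundary integrals that require refined trace estimates. Our purpose is to show that these quantities can be treated one after another, and that energy estimates are needed only for a linear equation with constant coefficients.

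\subsection{Reformulation in Lagrangian coordinates}
We use the formulation of \cite{Zhao}. Let $y+\eta(y,t)$ be the volume-preserving flow map, and let $u$, $w$, $p$ be the velocity, micro-rotation and total pressure along it. Put $(\nabla\eta)_{ij}:=\partial_j\eta_i$ and $\A:=(\I+\nabla\eta)^{-\top}$. A subscript $\A$ on a differential operator means that each $\partial_i$ is replaced by $\A_{ij}\partial_j$. If the magnetic field equals $\bar B\cdot\nabla(y+\eta)$ initially, it does so at all times, and \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{cases}
\eta_t=u,\qquad \dv_{\A}u=0,\\
u_t+\nabla_{\A}p-(\mu+\chi)\Delta_{\A}u=\lambda(\bar B\cdot\nabla)^2\eta+2\chi\nabla_{\A}\times w,\\
w_t+4\chi w=2\chi\nabla_{\A}\times u,\\
(\eta,u,w)|_{t=0}=(\eta^0,u^0,w^0),\qquad(\eta,u)|_{\partial\Omega}=0.
\end{cases}
\end{equation}
The condition $\det(\I+\nabla\eta)=1$ is propagated by \eqref{lag}. We may therefore redefine $\A=\A(\eta)$, for arbitrary $\eta$, as the cofactor matrix of $\I+\nabla\eta$. Then $\tA:=\A-\I$ is a polynomial in $\nabla\eta$ without constant term. From now on $u$ always means $\eta_t$. Jacobi's formula and Piola's identity $\partial_j\A_{ij}=0$ give
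\begin{align}
&\partial_t\det(\I+\nabla\eta)=\dv_{\A}u=\dv(\A^\top u),\label{jacobi}\\
&\det(\I+\nabla\eta)-1=\dv(\eta+\Psi(\eta)),\qquad \Psi(\eta):=\int_0^1\tA(\theta\eta)^\top\eta\dd\theta.\label{psi}
\end{align}

\subsection{Perturbed form}
Set
\[
\nu:=\mu+\chi,\quad \beta:=\lambda\bar B_3^2,\quad \partial_b:=\bar B_3^{-1}\bar B\cdot\nabla,\quad
Kh(t):=4\chi\int_0^te^{-4\chi(t-\tau)}h(\tau)\dd\tau .
\]
The equation for $w$ is solved by
\begin{equation}\label{w}
w=e^{-4\chi t}w^0+\tfrac12K(\nabla_{\A}\times u).
\end{equation}
With this $w$, define
\[
\Phi:=\nu\Delta_{\A}u+\beta\partial_b^2\eta+2\chi\nabla_{\A}\times w,\qquad
E(\eta):=(\I+\nabla\eta)^\top(u_t-\Phi).
\]
As in the classical Lagrangian form of the Euler equations, the factor $(\I+\nabla\eta)^\top$ turns $\nabla_{\A}p$ into $\nabla p$. Hence, when $\det(\I+\nabla\eta^0)=1$, problem \eqref{lag} is equivalent to
\begin{equation}\label{red}
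E(\eta)+\nabla p=0,\quad \dv(\eta+\Psi(\eta))=0,\quad \eta|_{\partial\Omega}=0,\quad(\eta,u)|_{t=0}=(\eta^0,u^0).
\end{equation}
We split
\begin{equation}\label{split}
E(\eta)=L\eta-2\chi e^{-4\chi t}\nabla\times w^0+\mathcal N(\eta),
\end{equation}
where
\begin{align*}
L\eta&:=u_t-\nu\Delta u-\chi\nabla\times\nabla\times Ku-\beta\partial_b^2\eta,\\
\mathcal N(\eta)&:=(\nabla\eta)^\top(u_t-\Phi)-\nu(\dv_{\tA}\nabla_{\A}u+\dv\nabla_{\tA}u)\\
&\qquad-2\chi\nabla_{\tA}\times w-\chi\nabla\times K(\nabla_{\tA}\times u).
\end{align*}
If $\dv\eta=0$, then, since $\partial_tK=4\chi(1-K)$,
\begin{equation}\label{M}
L\eta=u_t-\Delta Mu-\beta\partial_b^2\eta,\qquad M:=\nu-\chi K=\mu+\tfrac14\partial_tK .
\end{equation}

Section \ref{sec:main} states the theorem. Section \ref{sec:pre} treats the pressure, two projections and the nonlinear terms. Section \ref{sec:energy} contains the energy estimates for $L$, and Section \ref{sec:proof} completes the proof. The textbook facts that we use are listed in the appendix.

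\section{Main result}\label{sec:main}

We first fix the notation.

(1) Basic notation. We write $a\lesssim b$ if $a\leqslant cb$ with $c$ depending only on $\mu,\chi,\lambda,\bar B$ and the Sobolev indices. The subscript $\h$ refers to $(y_1,y_2)$. We put $\Lambda:=(1-\Delta_\h)^{1/2}$ and $\rho:=1+t$. A function is \emph{band-limited} if its Fourier transform in $y_\h$ is supported in a fixed ball.

(2) Spaces and norms on $\Omega$. The norm of $H^m:=H^m(\Omega)$ is $\|\cdot\|_m$, with $H^{-1}:=(H^1_0)'$, and $(\cdot,\cdot)$ is the $L^2$ product. Moreover
\[
H_0^m:=H^m\cap H_0^1,\quad V:=\{v\in H_0^1:\dv v=0\},\quad
\|h\|_{\underline i,0}:=\sum_{|\alpha|\leqslant i}\|\partial_\h^\alpha h\|_0 .
\]

(3) Space-time norms. For $0<T\leqslant\infty$ we abbreviate $L^q(0,T;H^m)$ to $L^qH^m$, take suprema over $0\leqslant t<T$, and set
\[
|h|_m:=\sum_{2j\leqslant m}\|\partial_t^jh\|_{m-2j},\qquad [h]_m:=\Big(\int_0^T|h|_m^2\dd t\Big)^{1/2}.
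\]
Note that $|\rho h|_m$ and $\rho|h|_m$ are equivalent. No constant depends on $T$.

(4) The energy and dissipation functionals of \cite{Zhao}:
\begin{align*}
\mathcal E_L&:=\|(\nabla\eta,u)\|_{\underline3,0}^2+\|\eta\|_3^2+\|(u,w)\|_2^2+\|(\nabla p,u_t)\|_0^2,\\
\mathcal D_L&:=\|(\bar B\cdot\nabla\eta,\nabla u)\|_{\underline3,0}^2+\|(\eta,u)\|_3^2+\|w\|_2^2+\|(\nabla p,u_t)\|_1^2,\\
\mathcal E_H&:=\|(\nabla\eta,u)\|_{\underline5,0}^2+\|(\bar B\cdot\nabla\eta,\eta,w)\|_5^2+|u|_5^2+|\nabla p|_3^2+\|w_t\|_4^2+\|w_{tt}\|_2^2,\\
\mathcal D_H&:=\|(\bar B\cdot\nabla\eta,\nabla u)\|_{\underline5,0}^2+\|(\bar B\cdot\nabla\eta,\eta,w,w_t)\|_5^2+|u|_6^2+|\nabla p|_4^2+\|w_{tt}\|_3^2.
\end{align*}

(5) The total energy:
\[
\mathcal G(T):=\sup\big(\|\eta\|_6^2+\mathcal E_H+\rho^2\mathcal E_L\big)
+\int_0^T\big(\rho^{-3/2}\|\eta\|_6^2+\mathcal D_H+\rho^{3/2}\mathcal D_L\big)\dd t .
\]
Up to absolute constants, this is the functional $\sum_{i=1}^4\mathcal G_i(T)$ of \cite{Zhao}.

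\begin{thm}[{\cite[Theorem 2.1]{Zhao}}]\label{thm}
There is $\delta>0$ with the following property. Suppose that $(\eta^0,u^0,w^0)\in H_0^6\times H_0^5\times H^5$ and
\begin{enumerate}
\item[(1)] $\det(\I+\nabla\eta^0)=1$ and $\dv_{\A(\eta^0)}u^0=0$ in $\Omega$;
\item[(2)] $\partial_t^ju|_{t=0}=0$ on $\partial\Omega$ for $j=1,2$;
\item[(3)] $\mathcal I:=(\|\eta^0\|_6^2+\|(u^0,w^0)\|_5^2)^{1/2}\leqslant\delta$.
\end{enumerate}
Then \eqref{lag} has a unique solution $(\eta,u,w,\nabla p)$ on $[0,\infty)$, and $\mathcal G(\infty)\lesssim\mathcal I^2$.
\end{thm}

\begin{rem}
As usual, the derivatives in (2) are computed from the data through the equations; see Section \ref{sec:data}. Uniqueness is proved on every bounded interval among all solutions with $\mathcal G(T)<\infty$, small or not. The proof also gives $\int_0^\infty\rho^2\mathcal D_L\dd t\lesssim\mathcal I^2$, which improves the weight $\rho^{3/2}$.
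\end{rem}

We now outline the proof. It rests on four observations.

First, $K$ has norm at most one on $L^2$ in time, so $M\geqslant\mu$. In energy estimates the micro-rotation is thus part of an ordinary viscosity.

Second, the momentum equation bounds the horizontal derivatives of $\nabla p$ in $H^{-1}$ without using second normal derivatives of $u$ or $\eta$. Since $\Delta p$ is known, this controls all derivatives of $\nabla p$.

Third, every term of $\Delta-\partial_b^2$ contains a horizontal derivative. Once the pressure is known, the momentum equation is therefore a damped equation $M\omega_t+\beta\omega=g$ for $\omega=\partial_b^2\eta$, whose right side has fewer normal derivatives.

Fourth, the linear estimate can be applied a second time, to $\rho\eta$ and with two derivatives fewer. This gives the decay. Each nonlinear term has a factor of low order that absorbs the weight $\rho$, so a contraction closes globally.

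Several ingredients are borrowed. The multipliers $u$ and $\eta$, the Poincar\'e inequality along field lines and the recovery of normal derivatives from an equation in time appear in \cite{TW,Wang,FHZ,Zhao}. That $w$ can be solved for is noted in \cite{Zhao}, where it is used for the local theory only. Positivity of memory kernels is a standard tool in viscoelasticity \cite{Pruss}. Pairing a bounded high norm with a decaying low norm is the idea of \cite{GT}, and time weights were used for non-resistive MHD in \cite{CHZ}. The scheme of Section \ref{sec:proof} (Laplace transform, reduction to zero initial values, contraction) is modelled on Beale \cite{Beale}.

\section{Preliminaries}\label{sec:pre}

The kernel of $K$ is positive with integral one. For functions with values in any Hilbert space, Young's convolution inequality therefore gives
\begin{equation}\label{K}
\int_0^t(Mh,h)\geqslant\mu\int_0^t\|h\|^2,\qquad
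\|Kh\|_{L^2}+\|Kh\|_{L^\infty}+\|\partial_tKh\|_{L^2}\lesssim\|h\|_{L^2}.
\end{equation}
Since $\partial_tK=4\chi(1-K)$ and $\rho(t)\leqslant\rho(\tau)\rho(t-\tau)$, the operator $K$ is also bounded for the norms $[h]_m$ and $[\rho h]_m$.

Define
\begin{align*}
\mathcal S_k(\eta)&:=\|\eta\|_{L^\infty H^{k+2}}+\|\partial_b\eta\|_{L^2H^{k+1}}+\|\eta_t\|_{L^2H^{k+2}},\\
\|\eta\|_{X_k}&:=\mathcal S_k(\eta)+[\eta_t]_{k+2}+\sup|\eta_t|_{k+1},\qquad
\|\eta\|_X:=\|\eta\|_{X_4}+\|\rho\eta\|_{X_2}.
\end{align*}
Let $X$ be the Banach space of vector fields with $\eta|_{\partial\Omega}=0$ and $\|\eta\|_X<\infty$. Let $X^\circ$ be the closed subspace where $\partial_t^j\eta(0)=0$ for $0\leqslant j\leqslant3$; these values exist by Lemma \ref{A:trace}. From \eqref{poin} and $\rho u=(\rho\eta)_t-\eta$ we get
\begin{equation}\label{X}
\begin{aligned}
&\sup\big(\|\eta\|_6+|u|_5+\rho\|\eta\|_4+\rho|u|_3\big)+[u]_6+[\rho u]_4\\
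&\qquad+\|(\eta,\partial_b\eta)\|_{L^2H^5}+\|\rho(\eta,\partial_b\eta)\|_{L^2H^3}\lesssim\|\eta\|_X .
\end{aligned}
\end{equation}
Correction terms will be measured by $\|z\|_Z:=\|\rho z\|_{L^2H^6}+[\rho z_t]_6$. If $T=\infty$, or if $\partial_t^jz(0)=0$ for $j\leqslant3$, then Lemma \ref{A:trace} gives
\begin{equation}\label{Z}
\|z\|_X+[\rho Lz]_4\lesssim\|z\|_Z .
\end{equation}

\subsection{Estimates involving the pressure and the divergence}

\begin{lem}\label{lem:p}
For $k\geqslant0$, whenever the right side is finite,
\begin{equation}\label{p}
\|\nabla p\|_k\lesssim\|\Lambda^{k+1}\nabla p\|_{-1}+\|\Delta p\|_{k-1}.
\end{equation}
\end{lem}
\begin{proof}
Since $\partial_3\nabla p=(\nabla_\h\partial_3p,\ \Delta p-\Delta_\h p)$, Lemma \ref{A:lions} gives
\[
\|\Lambda^{k-m-1}\nabla p\|_{m+1}\lesssim\|\Lambda^{k-m}\nabla p\|_m+\|\Delta p\|_{k-1}.
\]
Apply this for $m=-1,0,\dots,k-1$ in turn.
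\end{proof}

Let $P$ be the Leray projection, so that $1-P$ is the orthogonal projection of $L^2$ onto the gradients. The range of $P$ consists of solenoidal fields and contains $V$ (Lemma \ref{A:rham}). If $\nabla\phi=(1-P)f$, then $\Delta\phi=\dv f$ and $\|\Lambda^{k+1}\nabla\phi\|_{-1}\lesssim\|\Lambda^k\nabla\phi\|_0\leqslant\|\Lambda^kf\|_0$. By \eqref{p}, $P$ is bounded on every $H^k$.

To correct a divergence without changing boundary values we use a second projection. Let $1-R$ be the projection of $H_0^1$ onto $V$ that is orthogonal for $(\nabla\cdot,\nabla\cdot)$. Then $\dv RG=\dv G$, and $RG$ depends only on $\dv G$. The following bounds are the classical Stokes regularity and the Aubin--Nitsche duality argument. We include the proof because \eqref{p} makes it short.

\begin{lem}\label{lem:R}
For $G\in H_0^1$ and $m\geqslant0$,
\begin{equation}\label{R}
\|RG\|_0\lesssim\|G\|_0,\qquad\|RG\|_{m+2}\lesssim\|G\|_0+\|\dv G\|_{m+1}.
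\end{equation}
In particular $R$ extends to a bounded operator on $L^2$.
\end{lem}
\begin{proof}
As $R$ commutes with horizontal frequency cut-offs, we may take $G$ band-limited. Put $z:=RG$ and $q:=\dv G$.

Let $\psi\in V$ be the weak solution of $-\Delta\psi+\nabla\sigma=z$. Testing with $\Lambda^2\psi$ gives $\|\Lambda\psi\|_1\lesssim\|z\|_0$. Since $\Delta\sigma=\dv z$, \eqref{p} gives $\|\nabla\sigma\|_0\lesssim\|z\|_0$. Now $(\nabla z,\nabla\psi)=0$ and $G-z\in V$, so $\|z\|_0^2=(z,\nabla\sigma)=(G,\nabla\sigma)$. This proves the first bound.

Next, $\Delta z=\nabla\pi$ for some $\pi$, and $\Delta\pi=\Delta q$. By \eqref{p},
$\|\nabla\pi\|_m\lesssim\|\Lambda^{m+1}z\|_1+\|q\|_{m+1}$. For $|\alpha|=m+1$,
\[
\|\nabla\partial_\h^\alpha z\|_0^2=(\partial_\h^\alpha\pi,\partial_\h^\alpha q)\lesssim\|\nabla\pi\|_m\|q\|_{m+1}.
\]
With Lemma \ref{A:dir} we obtain $\|z\|_{m+2}\lesssim\|\nabla\pi\|_m\lesssim\|z\|_1+\|q\|_{m+1}$. Interpolation replaces $\|z\|_1$ by $\|z\|_0$.
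\end{proof}

\subsection{Estimates involving the nonlinear terms}
For $m=4,5$ put $\|h\|_{W_m}:=[h]_m+[\rho h]_{m-2}$.

\begin{lem}\label{lem:N}
If $\eta,\check\eta\in X$ and $\|\eta\|_X,\|\check\eta\|_X,\|w^0\|_5\leqslant r\leqslant1$, then
\begin{align}
&\|(w,w_t)\|_{W_5}+\|E(\eta)\|_{W_4}\lesssim r,\label{wE}\\
&[\rho(\mathcal N(\eta)-\mathcal N(\check\eta))]_4+\|R\Psi(\eta)-R\Psi(\check\eta)\|_Z\lesssim r\|\eta-\check\eta\|_X.\label{lip}
\end{align}
\end{lem}
\begin{proof}
The Leibniz rule and Lemma \ref{A:prod} give
\[
|ah|_m\lesssim\|a\|_3|h|_m+|a|_5|h|_{m-2}\qquad(m=4,5).
\]
Indeed, $\|ah\|_m\lesssim\|a\|_2\|h\|_m+\|a\|_m\|h\|_2$, the terms $ah_t$ and $ah_{tt}$ are bounded by the first product, and $a_th$, $a_th_t$, $a_{tt}h$ by the second. Hence the norm $\|a\|_{\mathcal C}:=\sup(|a|_5+\rho\|a\|_3)$ defines an algebra $\mathcal C$, and
\begin{equation}\label{prod}
\|ah\|_{W_m}\lesssim[\rho ah]_m\lesssim\|a\|_{\mathcal C}\|h\|_{W_m}\qquad(m=4,5).
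\end{equation}
By \eqref{X},
\[
\|(\nabla\eta,u)\|_{\mathcal C}+\|\nabla u\|_{W_5}+\|(u_t,\partial_b^2\eta)\|_{W_4}\lesssim\|\eta\|_X .
\]
So $\|\tA\|_{\mathcal C}\lesssim r$. By \eqref{prod} and \eqref{w}, the fields $\nabla_{\A}u$, $w$ and $w_t=2\chi\nabla_{\A}\times u-4\chi w$ are $O(r)$ in $W_5$. Then $\Phi$ and $E(\eta)$ are $O(r)$ in $W_4$, which is \eqref{wE}. Every term of $\mathcal N$ has a factor $\nabla\eta$ or $\tA$, so \eqref{prod} also gives $[\rho\mathcal N(\eta)]_4\lesssim r^2$.

By \eqref{psi}, $\dv\Psi(\eta)$ is a sum of products of two or three entries of $\nabla\eta$. Thus \eqref{R} gives $\|R\Psi(\eta)\|_6\lesssim\|\eta\|_3\|\eta\|_6$, and $\|\rho R\Psi(\eta)\|_{L^2H^6}\lesssim r^2$ by \eqref{X}. By \eqref{jacobi} and \eqref{psi}, $\partial_tR\Psi(\eta)=RG$ with $G:=\tA^\top u$. Hence
\[
[\rho\,\partial_tR\Psi(\eta)]_6\lesssim[\rho\dv G]_5+\|\rho G\|_{L^2L^2}+[\rho G_t]_4\lesssim r^2 .
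\]
Here we applied \eqref{prod} to $\dv G=\dv_{\tA}u$ and to $G_t=\tA^\top u_t+\tA_t^\top u$. In the last product, $u$ is placed in $\mathcal C$ and the factor $\nabla u$ of $\tA_t$ in $W_4$.

Each of $\mathcal N$, $\Psi$, $\dv\Psi$, $G$, $\dv G$ is a finite sum of multilinear expressions in $(\eta,w^0)$ of degree at least two. We estimated them factor by factor, so the bounds hold when the factors come from different elements of $X$. Replacing $\eta$ by $\check\eta$ in one factor at a time gives \eqref{lip}.
\end{proof}

\section{A priori energy estimates}\label{sec:energy}

This section concerns only the linear problem
\begin{equation}\label{lin}
u_t-\Delta Mu-\beta\partial_b^2\eta+\nabla p=f,\qquad u=\eta_t,\qquad\eta(t)\in V .
\end{equation}
We call a solution \emph{regular} if $\eta\in C^\infty([0,\infty);V)$ is band-limited and $\partial_t^j\eta(0)=0$ for all $j\geqslant0$. Then $\partial_t^j\eta$ is a regular solution with force $\partial_t^jf$. Throughout the section $\eta$ is regular, $k\geqslant0$, and
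\[
\mathcal F_k:=\min\big\{\|\rho f\|_{L^2H^k},\ \|f\|_{L^2H^{k+1}}\big\}.
\]
It suffices to prove the estimates for $T<\infty$.

\subsection{Energy estimates for the horizontal derivatives}

\begin{lem}\label{lem:hor}
$\|\Lambda^{k+1}\eta\|_{L^\infty H^1}+\|\Lambda^{k+1}\partial_b\eta\|_{L^2L^2}+\|\Lambda^{k+1}u\|_{L^2H^1}\lesssim\mathcal F_k$.
\end{lem}
\begin{proof}
Let $(\eta',u',f'):=\Lambda^{k+1}(\eta,u,f)$, so that $|(f',\varphi)|\lesssim\|f\|_k\|\varphi\|_1$. Testing the equation for $\eta'$ with $u'$ gives
\begin{equation}\label{en1}
\frac12\|u'\|_0^2+\frac\beta2\|\partial_b\eta'\|_0^2+\int_0^t(M\nabla u',\nabla u')=\int_0^t(f',u').
\end{equation}
By \eqref{K} and \eqref{poin}, $\|u'\|_{L^\infty L^2}+\|u'\|_{L^2H^1}\lesssim\|f\|_{L^2H^k}\leqslant\mathcal F_k$.

Now test with $\eta'$, use $M=\mu+\frac14\partial_tK$, and integrate by parts in time:
\begin{align*}
\frac\mu2\|\nabla\eta'\|_0^2+\beta\int_0^t\|\partial_b\eta'\|_0^2
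&=\int_0^t(f',\eta')-(u',\eta')-\frac14(K\nabla u',\nabla\eta')\\
&\quad+\int_0^t\Big(\|u'\|_0^2+\frac14(K\nabla u',\nabla u')\Big).
\end{align*}
Let $Y:=\|\eta'\|_{L^\infty H^1}+\|\partial_b\eta'\|_{L^2L^2}$. The first term on the right is $\lesssim\|f\|_{L^1H^k}Y\leqslant\|\rho f\|_{L^2H^k}Y$. By \eqref{poin} it is also $\lesssim\|f\|_{L^2H^{k+1}}Y$. The other terms are $\lesssim\mathcal F_kY+\mathcal F_k^2$ by \eqref{K} and the bound for $u'$. Thus $Y^2\lesssim\mathcal F_kY+\mathcal F_k^2$.
\end{proof}

\subsection{Energy estimate for the temporal derivative}

\begin{lem}\label{lem:time}
$\|u_t\|_{L^2L^2}\lesssim\mathcal F_0$.
\end{lem}
\begin{proof}
Test \eqref{lin} with $u_t$ and integrate by parts in time:
\begin{align*}
\int_0^t\|u_t\|_0^2+\frac\nu2\|\nabla u\|_0^2
&=\chi(K\nabla u,\nabla u)-\beta(\partial_b\eta,\partial_bu)\\
&\quad+\int_0^t\Big((f,u_t)-\chi(\partial_tK\nabla u,\nabla u)+\beta\|\partial_bu\|_0^2\Big).
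\end{align*}
By \eqref{K} and Lemma \ref{lem:hor}, the right side is $\lesssim\mathcal F_0(\|\nabla u\|_0+\|u_t\|_{L^2L^2}+\mathcal F_0)$. Take $t=T$ and use Young's inequality.
\end{proof}

\subsection{Estimates for the normal derivatives}

\begin{lem}\label{lem:nor}
$\mathcal S_k(\eta)\lesssim Q:=\mathcal F_k+\|u_t\|_{L^2H^k}$.
\end{lem}
\begin{proof}
\textbf{Step 1. The pressure.} Equation \eqref{lin} gives $\Delta p=\dv f$ and
\[
\|\Lambda^{k+1}\nabla p\|_{-1}\lesssim\|f-u_t\|_k+\|M\Lambda^{k+1}u\|_1+\|\Lambda^{k+1}\partial_b\eta\|_0 .
\]
By Lemmas \ref{lem:p} and \ref{lem:hor}, $\|\nabla p\|_{L^2H^k}\lesssim Q$.

\textbf{Step 2. A scalar equation in time.} With $\omega:=\partial_b^2\eta$, equation \eqref{lin} reads
\begin{equation}\label{ode}
M\omega_t+\beta\omega=g:=u_t+\nabla p-f-M(\Delta-\partial_b^2)u,\qquad\omega(0)=0 .
\end{equation}
Suppose $g\in L^2(0,T;H)$ for a Hilbert space $H\hookrightarrow H^{-1}$. As an equation for $\omega_t$, \eqref{ode} is a Volterra equation of the second kind with a bounded scalar kernel. It is uniquely solvable both in $L^2H^{-1}$ and in $L^2H$, so $\omega_t\in L^2H$. Taking the product with $\omega_t$ in $H$ and using \eqref{K} gives $\mu\|\omega_t\|_{L^2H}\leqslant\|g\|_{L^2H}$. Since $\beta\omega=g-M\omega_t$, we conclude that
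\begin{equation}\label{odeest}
\|(\partial_b^2\eta,\partial_b^2u)\|_{L^2H}\lesssim\|g\|_{L^2H}.
\end{equation}

\textbf{Step 3. Conclusion.} Let $0\leqslant m\leqslant k$ and use \eqref{odeest} with the norm $\|\Lambda^{k-m}\cdot\|_m$. Each term of $\Delta-\partial_b^2$ contains a horizontal derivative, so $\|(\Delta-\partial_b^2)h\|_m\lesssim\|\Lambda h\|_{m+1}$. With Step 1 and the second inequality in \eqref{aniso}, we obtain
\[
\|\Lambda^{k-m}\partial_b^2\eta\|_{L^2H^m}+\|\Lambda^{k-m}u\|_{L^2H^{m+2}}\lesssim Q+\|\Lambda^{k-m+1}u\|_{L^2H^{m+1}}.
\]
For $m=0$ the last term is bounded by Lemma \ref{lem:hor}, and for $m>0$ by the left side at level $m-1$. Hence $\|\partial_b^2\eta\|_{L^2H^k}+\|u\|_{L^2H^{k+2}}\lesssim Q$.

The first inequality in \eqref{aniso} and Lemma \ref{lem:hor} now give $\|\partial_b\eta\|_{L^2H^{k+1}}\lesssim Q$. Therefore
\[
\sup\|\partial_b\eta\|_{k+1}^2\leqslant2\|\partial_b\eta\|_{L^2H^{k+1}}\|\partial_bu\|_{L^2H^{k+1}}\lesssim Q^2,
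\]
and the same two facts give $\sup\|\eta\|_{k+2}\lesssim Q$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{The linear problem}

\begin{pro}\label{pro:lin}
Let $[\rho f]_4<\infty$ and $Pf(0)=Pf_t(0)=0$. There is a unique $\eta=:\Gamma f\in X^\circ$ with $\dv\eta=0$ and $PL\eta=Pf$. It satisfies $\|\Gamma f\|_X\lesssim[\rho f]_4$.
\end{pro}
\begin{proof}
Uniqueness follows by testing with $u$, as in \eqref{en1}. For existence, replace $f$ by $Pf$, so that $f(0)=f_t(0)=0$. Such an $f$ is a limit, in the norm $[\rho\,\cdot\,]_4$, of band-limited elements of $C_c^\infty((0,\infty);H^4)$. To see this, extend $f$ by zero for $t<0$ and by higher-order reflection beyond $T$ if $T<\infty$, then translate, truncate and mollify. It therefore suffices to treat such smooth $f$.

\textbf{Step 1. A regular solution.} Let $\hat f$ be the Laplace transform of $f$. For $\operatorname{Re}s>0$ we seek $\hat u(s)$ in the complexification of $V$ such that, for all $\varphi$ in that space,
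\[
s(\hat u,\varphi)+\Big(\nu-\frac{4\chi^2}{s+4\chi}\Big)(\nabla\hat u,\nabla\varphi)+\frac\beta s(\partial_b\hat u,\partial_b\varphi)=(\hat f,\varphi).
\]
For $\varphi=\hat u$ the left side has real part at least $\mu\|\nabla\hat u\|_0^2$. The Lax--Milgram theorem gives a unique solution. It is holomorphic in $s$ and band-limited, and $\|\hat u\|_1\lesssim\|\hat f\|_0$. By the Paley--Wiener theorem, applied to every $s^j\hat u$, it is the transform of some $u\in C^\infty(\mathbb R;V)$ vanishing for $t\leqslant0$. By Lemma \ref{A:rham}, $\eta:=\int_0^tu$ is a regular solution of \eqref{lin}.

\textbf{Step 2. Boundedness.} Let $k\in\{2,4\}$. Apply Lemma \ref{lem:nor} to $\partial_t^j\eta$ at level $k-2j$, for $j=k/2,\dots,0$. The term $\|\partial_t^{j+1}u\|_{L^2H^{k-2j}}$ on its right side is bounded by Lemma \ref{lem:time} if $j=k/2$, and by $\mathcal S_{k-2j-2}(\partial_t^{j+1}\eta)$ otherwise. Together with Lemma \ref{A:trace}, this shows that every regular solution satisfies
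\begin{equation}\label{Xk}
\|\eta\|_{X_k}\lesssim\min\{[\rho f]_k,\ [f]_{k+1}\}\qquad(k=2,4).
\end{equation}
In particular $\|\eta\|_{X_4}\lesssim[\rho f]_4$.

\textbf{Step 3. Decay.} We have $K\eta_t=4\chi(1-K)\eta$ and $\rho K\eta-K(\rho\eta)=K^2\eta/(4\chi)$. It follows that $\rho\eta$ is a regular solution with force
\[
f^\sharp:=\rho f+2u-(\nu-\chi K^2)\Delta\eta .
\]
By \eqref{Xk} and \eqref{poin},
\[
\|\rho\eta\|_{X_2}\lesssim[f^\sharp]_3\lesssim[\rho f]_3+\|\eta\|_{L^2H^5}+[u]_3\lesssim[\rho f]_4+\|\eta\|_{X_4}\lesssim[\rho f]_4.\qedhere
\]
\end{proof}

\subsection{The initial data}\label{sec:data}
A solution of \eqref{red} has $PE(\eta)=0$ and $\A^\top u\in V$. So the following expression vanishes for it:
\begin{equation}\label{jet}
PE(\eta)+(1-P)\partial_t(\A^\top u)=(1+J)u_t-\Theta,
\end{equation}
where
\begin{align*}
Jv&:=P((\nabla\eta)^\top v)+(1-P)(\tA^\top v),\\
\Theta&:=P((\I+\nabla\eta)^\top\Phi)-(1-P)(\A_t^\top u).
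\end{align*}
The data determine $J(0)$ and $\Theta(0)$. By Lemma \ref{A:prod}, $\|\Theta(0)\|_3\lesssim\mathcal I$, and $J(0)$ has norm $O(\delta)$ on $H^1$ and on $H^3$. For small $\delta$ the values of $u_t(0)$ and $u_{tt}(0)$ must therefore be
\[
u^1:=(1+J(0))^{-1}\Theta(0),\qquad u^2:=(1+J(0))^{-1}(\Theta_t(0)-J_t(0)u^1).
\]
Here $\Theta_t(0)$ and $J_t(0)$ are computed by the Leibniz rule from the data, $u^1$ and the equation for $w_t$. They contain at most two derivatives of $u^1$, so $\|u^1\|_3+\|u^2\|_1\lesssim\mathcal I$. Hypothesis (2) says that $u^1,u^2\in H_0^1$.

\begin{lem}\label{lem:data}
There is $\eta^*\in X$ on $[0,\infty)$ with $\|\eta^*\|_Z\lesssim\mathcal I$ and $(\partial_t^j\eta^*(0))_{j=0}^3=(\eta^0,u^0,u^1,u^2)$. Every $\eta\in\eta^*+X^\circ$ satisfies
\begin{equation}\label{van}
\partial_t^jPE(\eta)(0)=0\quad(j\leqslant1),\qquad\partial_t^jR(\eta+\Psi(\eta))(0)=0\quad(j\leqslant3).
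\end{equation}
\end{lem}
\begin{proof}
We first work on $0<t<1$. Extend $h^0:=u^1-\Delta u^0\in H^3$ and $h^1:=u^2-\Delta u^1\in H^1$ to $\mathbb R^3$, and put $h:=e^{t\Delta}(h^0+t(h^1-\Delta h^0))$. Then $h(0)=h^0$, $h_t(0)=h^1$, and $[h]_4\lesssim\mathcal I$ by Plancherel's theorem. Solve $v_t-\Delta v=h_{tt}$ in $\Omega$ with $v|_{\partial\Omega}=0$ and $v(0)=u^2$, and set
\[
u^*:=u^0+tu^1+\int_0^t(t-\tau)v(\tau)\dd\tau .
\]
Then $u^*|_{\partial\Omega}=0$ and $u^*_t-\Delta u^*=h$. Lemma \ref{A:dir} bounds in turn $[v]_2$, $\|u^*_t\|_{L^2H^4}$ and $\|u^*\|_{L^2H^6}$, so $[u^*]_6\lesssim\mathcal I$. Take $\eta^*:=\vartheta(t)(\eta^0+\int_0^tu^*)$, where $\vartheta\in C_c^\infty([0,1))$ equals $1$ near $0$.

If $\eta\in\eta^*+X^\circ$, then \eqref{jet} and its time derivative vanish at $t=0$, by the choice of $u^1$ and $u^2$. Applying $P$ gives the first part of \eqref{van}. Applying $1-P$ shows that $\partial_t^j(\A^\top u)(0)$ is solenoidal for $j=1,2$. By hypothesis (1), so are $(\A^\top u)(0)$ and $(\eta+\Psi(\eta))(0)$. These four fields lie in $H_0^1$, so $R$ annihilates them. Since $\partial_tR(\eta+\Psi(\eta))=R(\A^\top u)$, the second part follows.
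\end{proof}

\subsection{The contraction}
For $\xi\in X^\circ$ put $\eta:=\eta^*+\xi$ and
\[
z:=R\xi-R(\eta+\Psi(\eta)),\qquad f:=L(\xi-z)-E(\eta),\qquad\mathcal T\xi:=z+\Gamma f .
\]
By \eqref{split}, the terms $R\xi$ and $L\xi$ cancel:
\[
z=-R\eta^*-R\Psi(\eta),\qquad f=2\chi e^{-4\chi t}\nabla\times w^0-L\eta^*-Lz-\mathcal N(\eta).
\]
By Lemmas \ref{lem:R} and \ref{lem:N}, $\|z\|_Z$ and $[\rho f]_4$ are finite. By \eqref{van}, $z\in X^\circ$ and $Pf(0)=Pf_t(0)=0$. So $\mathcal T$ maps $X^\circ$ into itself.

The equation $\xi=\mathcal T\xi$ means that $\dv(\xi-z)=0$ and $PL(\xi-z)=Pf$. These are precisely $\dv(\eta+\Psi(\eta))=0$ and $PE(\eta)=0$. Thus $\xi$ is a fixed point if and only if $\eta$ solves \eqref{red}.

\textbf{Existence.} Note that $\mathcal N(0)=\Psi(0)=0$. By \eqref{Z}, \eqref{R}, \eqref{lip} and Proposition \ref{pro:lin}, for small $\delta$ and $\|\xi\|_X,\|\check\xi\|_X\leqslant r_0\leqslant\frac12$,
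\[
\|\mathcal T0\|_X\leqslant C\mathcal I,\qquad\|\mathcal T\xi-\mathcal T\check\xi\|_X\leqslant C(r_0+\mathcal I)\|\xi-\check\xi\|_X,
\]
with $C\geqslant1$ independent of $T$. Fix $r_0:=1/(4C)$ and $\delta\leqslant r_0/(4C)$. For every $T\leqslant\infty$, $\mathcal T$ is then a contraction of the closed ball of radius $r_0$ into itself, and its fixed point has norm at most $2C\mathcal I\leqslant r_0/2$. Taking $T=\infty$ gives a global solution $\eta=\eta^*+\xi$ with $\|\eta\|_X\lesssim\mathcal I$.

\textbf{The estimate.} Since $\rho^{-3/2}$ is integrable, \eqref{X} bounds all terms of $\mathcal G(\infty)$ and of $\int_0^\infty\rho^2\mathcal D_L\dd t$ that involve $\eta$ and $u$. Since $\nabla p=-E(\eta)$, \eqref{wE} gives
\[
[\nabla p]_4+[\rho\nabla p]_2+[w]_5+[w_t]_5+[\rho w]_3\lesssim\mathcal I .
\]
This bounds the remaining integrals. By Lemma \ref{A:trace} it also gives
\[
\sup\big(|\nabla p|_3+\rho\|\nabla p\|_1+\|w\|_5+\|w_t\|_4+\|w_{tt}\|_2+\rho\|w\|_2\big)\lesssim\mathcal I,
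\]
which bounds the remaining suprema.

\textbf{Uniqueness.} Let $\check\eta$ be another solution, with $\mathcal G(T_1)<\infty$ for some finite $T_1$. Then $\check\eta\in X$ on $(0,T_1)$. By Section \ref{sec:data}, $\check\xi:=\check\eta-\eta^*$ lies in $X^\circ$. Hence both $\xi$ and $\check\xi$ are fixed points of $\mathcal T$ on $(0,T)$ for each $T\leqslant T_1$. By Lemma \ref{A:trace}, the norm of $\check\xi$ on $(0,T)$ is continuous in $T$ and tends to $0$ as $T\to0$. Whenever it is at most $r_0$, we have $\check\xi=\xi$ on $(0,T)$, and then it is at most $r_0/2$. It therefore never reaches $r_0$, and $\check\xi=\xi$ on $(0,T_1)$. Finally, $\eta$ determines $u$, $w$ and $\nabla p$. This proves Theorem \ref{thm}.\qed

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}
The following facts are standard. Where the usual statement concerns bounded domains, we indicate why it holds in the strip.

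\begin{lem}[Lions--Ne\v{c}as inequality \cite{ACM}]\label{A:lions}
Let $m\geqslant-1$. If $h,\nabla h\in H^m$, then $h\in H^{m+1}$ and $\|h\|_{m+1}\lesssim\|h\|_m+\|\nabla h\|_m$.
\end{lem}
Only $m=-1$ is not trivial. Apply the result for bounded Lipschitz domains to the unit cubes $D$ that tile $\Omega$, and use $\sum_D\|g\|_{H^{-1}(D)}^2\leqslant\|g\|_{-1}^2$.

\begin{lem}[Inequalities along field lines]
For $m\geqslant0$,
\begin{gather}
\|h\|_m\lesssim\|\partial_bh\|_m\quad\text{if }h\in H_0^1,\label{poin}\\
\|h\|_{m+1}\lesssim\|\partial_bh\|_m+\|\Lambda^{m+1}h\|_0,\qquad
\|h\|_{m+2}\lesssim\|\partial_b^2h\|_m+\|\Lambda h\|_{m+1}.\label{aniso}
\end{gather}
\end{lem}
The shear $y_\h\mapsto y_\h-y_3\bar B_\h/\bar B_3$ commutes with $\Lambda$ and turns $\partial_b$ into $\partial_3$. In that case \eqref{aniso} is immediate, and \eqref{poin} follows from Poincar\'e's inequality in $y_3$.

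\begin{lem}[Traces in time {\cite[\S5.9]{Evans}}]\label{A:trace}
Let $m\geqslant1$ and $i\in\{0,1\}$. If $h\in L^2H^{m+i}$ and $h_t\in L^2H^{m-i}$, then $h$ is continuous with values in $H^m$. If moreover $h(0)=0$ or $T=\infty$, then
\[
\sup\|h\|_m^2\lesssim\|h\|_{L^2H^{m+i}}\|h_t\|_{L^2H^{m-i}}.
\]
\end{lem}
Extend $h$ to $\mathbb R^3$ and integrate $\frac{\mathrm d}{\mathrm dt}\|h\|_{H^m(\mathbb R^3)}^2$ from $0$ or from $\infty$.

\begin{lem}[Product estimates]\label{A:prod}
For $n\geqslant2$ and $0\leqslant m\leqslant n$,
\[
\|gh\|_m\lesssim\|g\|_m\|h\|_n,\qquad\|gh\|_n\lesssim\|g\|_2\|h\|_n+\|g\|_n\|h\|_2 .
\]
\end{lem}
These follow by extension from the Sobolev and Moser inequalities in $\mathbb R^3$.

\begin{lem}[Dirichlet problems {\cite[\S\S6.3, 7.1]{Evans}}]\label{A:dir}
If $h\in H_0^1$ and $m\geqslant0$, then $\|h\|_{m+2}\lesssim\|\Delta h\|_m$. If $g\in L^2L^2$ and $v^0\in H_0^1$, then the problem $v_t-\Delta v=g$, $v|_{\partial\Omega}=0$, $v(0)=v^0$ has a solution with $[v]_2\lesssim\|g\|_{L^2L^2}+\|v^0\|_1$.
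\end{lem}
In the strip, the first statement follows from horizontal differentiation and $\partial_3^2=\Delta-\Delta_\h$. The second follows from the Fourier transform in $y_\h$ and a sine series in $y_3$.

\begin{lem}[Gradients]\label{A:rham}
An element of $H^{-1}$ that annihilates $V$ is the gradient of a distribution. Conversely, a gradient that lies in $H^{-1}$ annihilates $V$.
\end{lem}
The first statement is de Rham's theorem \cite[Ch.~I, Proposition 1.1]{Temam}. For the second, restrict the gradient $F$ to horizontal frequencies in an annulus. It is then the gradient of $\Delta_\h^{-1}\dv_\h F_\h$, which lies in $L^2$ by Lemma \ref{A:lions}, so it annihilates $V$. Now let the annulus exhaust $\mathbb R^2\setminus\{0\}$.

\begin{thebibliography}{99}
\bibitem{ACM} C. Amrouche, P. G. Ciarlet, C. Mardare, On a lemma of Jacques-Louis Lions and its relation to other fundamental results, J. Math. Pures Appl. 104 (2015).
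\bibitem{Beale} J. T. Beale, Large-time regularity of viscous surface waves, Arch. Ration. Mech. Anal. 84 (1984).
\bibitem{CHZ} Y. Cai, B. Han, N. Zhao, On the energy method for the global solutions to the three dimensional incompressible non-resistive MHD near equilibrium, arXiv:2310.09732.
\bibitem{Eringen} A. C. Eringen, Theory of micropolar fluids, J. Math. Mech. 16 (1966).
\bibitem{Evans} L. C. Evans, Partial Differential Equations, 2nd ed., American Mathematical Society, 2010.
\bibitem{FHZ} Z. Feng, G. Hong, C. Zhu, Global classical solutions for 3D compressible magneto-micropolar fluids without resistivity and spin viscosity in a strip domain, Sci. China Math. 67 (2024).
\bibitem{GT} Y. Guo, I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, Arch. Ration. Mech. Anal. 207 (2013).
\bibitem{LX} H. Lin, Z. Xiang, Global well-posedness for the 2D incompressible magneto-micropolar fluid system with partial viscosity, Sci. China Math. 63 (2020).
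\bibitem{Pruss} J. Pr\"uss, Evolutionary Integral Equations and Applications, Birkh\"auser, 1993.
\bibitem{TW} Z. Tan, Y. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, SIAM J. Math. Anal. 50 (2018); arXiv:1509.08349.
\bibitem{Temam} R. Temam, Navier--Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977.
\bibitem{Wang} Y. Wang, Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem{Zhao} Y. Zhao, Global well-posedness for 3D incompressible magneto-micropolar fluids without resistivity and spin viscosity in strip domains, arXiv:2605.21927.
\bibitem{Zhao2} Y. Zhao, Global well-posedness for 3D compressible and incompressible micropolar fluids without angular viscosity in strip domains, arXiv:2605.20753.
\end{thebibliography}

\end{document}
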